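\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\title{The symplectic capacities of circle-invariant dynamically convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Amin}{\mathcal A_{\min}}

\begin{document}

\begin{abstract}
We compute the symplectic homology capacity of every dynamically
convex domain in $\C^n$ that is invariant under the Hopf action. It
agrees with the Gromov width, the Hofer--Zehnder capacity and the
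first Gutt--Hutchings capacity, so these capacities satisfy Viterbo's
inequality on such domains. Unlike in the convex case, the common
value need not be the minimal action. For every $n\geq 3$ we construct
dynamically convex toric domains on which all normalized capacities
equal $1$, while the shortest closed Reeb orbits are arbitrarily short
and have arbitrarily large index.
\end{abstract}

\maketitle

\section{Introduction}

Dynamical convexity was introduced by Hofer, Wysocki and Zehnder
\cite{HWZ} as a symplectically invariant substitute for convexity. A
star-shaped domain in $\C^n$ has this property if all closed Reeb
orbits on its boundary have Conley--Zehnder index at least $n+1$. A
basic problem is to decide which facts about symplectic capacities of
convex domains remain true in this larger class.

Two such facts concern us. The first is that on a convex domain the
Hofer--Zehnder capacity $c_{HZ}$, the symplectic homology capacity
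$c_{SH}$ and the first Gutt--Hutchings capacity $c_1^{GH}$ all equal
the minimal period $\Amin$ of a closed Reeb orbit; see
\cite{AK,Irie2,GHR}. The second is that if a convex domain is
invariant under the Hopf action $z\mapsto e^{2\pi it}z$, then these
capacities also equal the Gromov width $c_{Gr}$; see \cite{GHR}.
Without symmetry the second statement fails, as does Viterbo's
inequality $c^n\leq n!\operatorname{vol}$ from \cite{Viterbo2}. This
was shown by Haim-Kislev and Ostrover \cite{HKO} for convex domains,
and earlier by Abbondandolo, Bramham, Hryniewicz and Salom\~ao
\cite{ABHS} for dynamically convex ones.

In $\C^2$, all normalized capacities agree on dynamically convex toric
domains by Gutt, Hutchings and Ramos \cite{GHR}, and on Hopf-invariant
dynamically convex domains by Melo, Ramos and Vicente \cite{MRV}. For
$n\geq 3$, the results known to us need a geometric hypothesis: either
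convexity, or that the domain is toric and monotone \cite{GHR,CGH}.
Monotone means that the outward normals to the moment image have no
negative entries. As for the minimal action, Abbondandolo, Edtmair and
Kang \cite{AEK} proved that a shortest orbit on a uniformly convex
three-sphere bounds a disk-like global surface of section, so that its
period is the cylindrical capacity. They left open whether this
persists under dynamical convexity.

We show that in higher dimensions the second fact survives under
dynamical convexity and the first one does not. Write
$B(a)=\{\pi|z|^2\leq a\}$ and $Z(a)=\{\pi|z_1|^2\leq a\}$.

\begin{theorem}\label{main}
Let $n\geq 2$, let $X\subset\C^n$ be a Hopf-invariant star-shaped
domain, and let $r=\max\{a: B(a)\subset X\}$. Suppose that $X$ is
dynamically convex or, more generally, that every closed Reeb orbit of
period at most $r$ has index at least $n+1$. Then
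\begin{align*}
c_{Gr}(X)=c_{HZ}(X)=c_1^{GH}(X)=c_{SH}(X)=r.
\end{align*}
In particular, each of these capacities satisfies
$c(X)^n\leq n!\operatorname{vol}(X)$, with equality only if $X=B(r)$.
\end{theorem}

\begin{theorem}\label{short}
Let $n\geq 3$, $0<\tau<1$, $\varepsilon>0$ and $K\in\mathbb N$. There
is a dynamically convex toric domain $X\subset \C^n$ such that
\begin{align*}
B(1)\subset X\subset Z(1)\cap B(1+\varepsilon),\qquad \Amin(X)=\tau,
\end{align*}
and every closed Reeb orbit of period $\tau$ has index at least $K$.
In particular, every normalized capacity of $X$ equals $1$.
\end{theorem}

Thus for $n\geq 3$ the minimal action of a dynamically convex domain
is not given by any normalized capacity, nor bounded below by a
positive multiple of one. The domains of Theorem~\ref{short} are not
monotone, so Theorem~\ref{main} goes beyond \cite{GHR,CGH} even in the
toric case. We stress two limitations. Theorem~\ref{main} does not
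determine the cylindrical capacity, and Theorem~\ref{short} says
nothing about the four-dimensional question of \cite{AEK}.

The suspension behind Theorem~\ref{short} is like the one in Golovko's computation of the cylindrical
contact homology of sutured solid tori \cite{Golovko}. There a Reeb
flow is obtained by suspending a periodic rotation composed with the
flow of a symmetric Hamiltonian. Periods and indices are read off from
that Hamiltonian, and the one differential which is not excluded by
action is shown to be non-zero by comparison with a model whose
homology is known. We take the Hopf flow as the periodic rotation. The
suspension, which is also the tool of \cite{ABHS}, gives
Theorem~\ref{short}, and a comparison with a different model gives
Theorem~\ref{main}. Two ideas are borrowed from Hofer
geometry: the use of a stationary continuation cylinder at an orbit
where two Hamiltonians touch \cite{KL}, and the flattening of a
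Hamiltonian near its extremum \cite{Usher}.

\section{Background}\label{section:background}

This section fixes conventions and collects the standard results used
later.

\subsection{Review of star-shaped domains and indices}

Equip $\C^n$ with $\lambda=\frac12\sum(x_jdy_j-y_jdx_j)$ and
$\omega=d\lambda$. Hamiltonian vector fields are defined by
$i_{X_H}\omega=-dH$. The flow of $N=\pi|z|^2$ is then the Hopf action.

\begin{definition}
A {\em star-shaped domain} is a set $X=\{F\leq 1\}$, where the {\em
gauge} $F$ is smooth and positive on $\C^n\setminus\{0\}$ and satisfies
$F(tz)=t^2F(z)$ for $t>0$. It is {\em toric} if $F$ depends only on the
functions $I_j=\pi|z_j|^2$.
\end{definition}

The Reeb flow of $\lambda|_{\partial X}$ is the restriction of the flow
$\varphi^t_F$ of $F$. Closed orbits are not assumed to be simple. Their
periods form a closed nowhere dense subset of $(0,\infty)$.

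For a path $\Psi$ in $Sp(2d)$ starting at the identity, let $\mu(\Psi)$
be the lower semicontinuous extension of the Conley--Zehnder index, and
let $\Delta(\Psi)$ be the mean index. The following properties can be
found in \cite{SZ,Long}.

\begin{fact}\label{index}
Both $\mu$ and $\Delta$ are conjugation invariant and additive under
direct sums. Moreover:
\begin{itemize}
\item[($1$)] the path $e^{2\pi i\theta t}$, $t\in[0,1]$, in $Sp(2)$ has
$\mu=2\lceil\theta\rceil-1$ and $\Delta=2\theta$;
\item[($2$)] multiplication by the loop $e^{2\pi it}\cdot\mathrm{id}$
increases $\mu$ by $2d$;
\item[($3$)] $\mu(\Psi)\geq\Delta(\Psi)-d$;
\item[($4$)] $\Delta$ is constant along a continuous family of paths
whose endpoints have constant spectrum.
\end{itemize}
\end{fact}

The {\em index} $\mu(\gamma)$ of a closed Reeb orbit $\gamma$ of period
$T$ is the index of the linearized flow on the contact structure, in a
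trivialization extending over a disk in $\partial X$. The domain $X$ is
{\em dynamically convex} if $\mu(\gamma)\geq n+1$ for all $\gamma$. Let
$\Psi_\gamma(t)=d\varphi^t_F(\gamma(0))$, $t\in[0,T]$, be the
linearized flow on all of $\C^n$. The symplectic complement of the
contact structure is framed by the radial and Reeb vector fields, and
$\Psi_\gamma$ preserves this frame. Therefore
\begin{align}\label{shift}
\mu(\gamma)=\mu(\Psi_\gamma)+1.
\end{align}

\subsection{Review of the symplectic homology capacity}

Fix a coefficient field $\mathbb F$. Call a Hamiltonian on
$S^1\times\C^n$ {\em admissible} if outside a compact set it equals
$LF+\mathrm{const}$, where $F$ is the gauge of a star-shaped domain and
$L>0$ is not a period of its Reeb flow. The Floer complex $CF_*(H)$ is
generated by the $1$-periodic orbits of $H$, after a small compactly
supported perturbation making them nondegenerate. It is graded by $\mu$
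and filtered by the action
$\mathcal A_H(x)=\int x^*\lambda-\int H(t,x(t))\,dt$. For $\delta$ not
an action value, the orbits of action less than $\delta$ span a
subcomplex $CF^{<\delta}$ with quotient $CF^{>\delta}$. This gives an
exact sequence
\begin{align}\label{les}
HF^{>\delta}_{j+1}(H)\xrightarrow{\ \partial\ }HF^{<\delta}_{j}(H)
\longrightarrow HF_j(H).
\end{align}

\begin{fact}[\cite{FH,AK}]\label{continuation}
Let $H_-\leq H_+$ be admissible. A non-decreasing linear homotopy from
$H_-$ to $H_+$ induces a filtered chain map
$\Phi:CF_*(H_-)\to CF_*(H_+)$, which commutes with~\eqref{les}. It
counts cylinders $u$ from $x_-$ to $x_+$, and these satisfy
\begin{align}\label{energy}
0\leq \int\|\partial_su\|^2\,ds\leq
\mathcal A_{H_-}(x_-)-\mathcal A_{H_+}(x_+).
\end{align}
\end{fact}

\begin{remark}
The Hamiltonians $H_\pm$ may come from different gauges. We use almost
complex structures that are standard outside a compact set, and recall
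why the cylinders are then bounded. Where the homotopy is stationary,
non-resonance at infinity gives
$\|u(s,\cdot)\|_{L^2}\leq C(1+\|\partial_su(s,\cdot)\|_{L^2})$.
Together with~\eqref{energy}, this bounds $\|u(s,\cdot)\|_{L^2}$ for
all $s$. The Hamiltonian vector fields grow linearly, so elliptic
estimates give a $C^0$ bound.
\end{remark}

Let $X$ have gauge $F$, and let $L>0$ not be a period. Choose a smooth
function $h$ with $h=0$ on $[0,1]$, $h''>0$ on $(1,2)$ and $h'=L$ on
$[2,\infty)$, and put $H_X=h\circ F$. Its constant orbits have action
$0$. Each closed Reeb orbit $\gamma$ of period $T<L$ gives a circle of
$1$-periodic orbits on the level $F=\rho$ with $h'(\rho)=T$. Their
action is $\rho h'(\rho)-h(\rho)>0$ and their index is $\mu(\gamma)$.
There are no other $1$-periodic orbits.

\begin{fact}[\cite{CFHW,Viterbo1,AK}]\label{capacity}
Let $\delta>0$ be smaller than the actions of the non-constant orbits
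of $H_X$.
\begin{itemize}
\item[($1$)] If $\gamma$ is nondegenerate, then a small perturbation
supported near its circle of orbits replaces that circle by two
nondegenerate orbits $\check\gamma$ and $\hat\gamma$, of indices
$\mu(\gamma)$ and $\mu(\gamma)+1$.
\item[($2$)] $HF^{<\delta}_n(H_X)\simeq H_{2n}(X,\partial X)\simeq
\mathbb F$.
\item[($3$)] The map $HF^{<\delta}_n(H_X)\to HF_n(H_X)$ is zero if
$L>c_{SH}(X)$ and non-zero if $L<c_{SH}(X)$.
\end{itemize}
\end{fact}

Part (3) can serve as the definition of $c_{SH}$. This capacity is
monotone under inclusions and normalized, so a star-shaped domain
contained in $Z(a)$ has $c_{SH}\leq a$. Finally, we need
\begin{align}\label{order}
c_{Gr}\leq c_{HZ}\leq c_{SH},\qquad c_{Gr}\leq c_1^{GH}\leq c_{SH}.
\end{align}
The upper bounds hold with $\mathbb F=\mathbb Z/2$, see
\cite{Hermann,Irie1}, and with $\mathbb F=\mathbb Q$, see
\cite{GH,GHR}, respectively. Our computation of $c_{SH}$ is valid over
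every field.

\section{Construction}\label{section:construction}

In this section we prove Theorem~\ref{short}. The domain is
\begin{align}\label{domain}
X=\{I_1+\dots+I_n\leq 1+H(I_1,I_2)\}
\end{align}
for a small function $H\geq 0$. Its Reeb flow is a reparametrization of
the Hopf flow composed with the flow of $-H$. Periods are governed by
the radial derivative of $H$, and indices by the derivative of $H$ in
the direction $(1,1)$. These two derivatives can be controlled
independently.

\subsection{The Hamiltonian}

Fix an integer $q\geq 1$ with $n+4q-3\geq K$. For a function
$H(I_1,I_2)$ put
\begin{align*}
\sigma=1+H-I_1\partial_1H-I_2\partial_2H.
\end{align*}

\begin{lemma}\label{hamiltonian}
There is a smooth function $H$ on $\R^2$ with the following properties
on the quadrant $I_1,I_2\geq 0$:
\begin{itemize}
\item[($1$)] $0\leq H\leq\varepsilon$, and $H$ is supported in
$\{I_1+I_2\leq\frac78\}$;
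\item[($2$)] $\partial_1H+\partial_2H<\frac12$;
\item[($3$)] the minimum of $\sigma$ is $\tau$, and $\nabla H=(2,-2q)$
wherever it is attained.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g_0$ be the convolution of $u\mapsto\min(\max(2u,0),5)$ with an
even mollifier supported in $[-\frac12,\frac12]$. Then $0\leq g_0\leq
5$ and $0\leq g_0'\leq 2$. The function $g_0$ equals $2u$ on
$[\frac12,2]$, is constant on $[3,\infty)$, and is convex for $u\leq 1$
and concave for $u\geq 1$. We claim that
\begin{align}\label{intercept}
g_0(u)-ug_0'(u)\geq 0.
\end{align}
This is clear for $u\leq 0$. The left side vanishes at $u=1$, and its
derivative $-ug_0''$ is non-positive on $[0,1]$ and non-negative on
$[1,\infty)$. This proves the claim.

Choose smooth non-increasing functions $\beta,\kappa:\R\to[0,1]$ such
that $\beta(x)=1$ for $x\leq\frac58$, $\beta(x)=0$ for $x\geq\frac34$,
$\kappa=1$ near $0$, and $\kappa(y)=0$ for $y\geq\frac1{8(q+1)}$. Put
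$x_0=\frac{1-\tau}2$. For $\eta>0$ with $x_0+3\eta<\frac58$, define
\begin{align*}
g(x)=\eta\, g_0\Big(\frac{x-x_0}{\eta}\Big)\beta(x),\qquad
H=g(x)\kappa(y),\qquad x=I_1-qI_2,\quad y=I_2.
\end{align*}
For $x\geq\frac58$ the function $g$ equals $5\eta\beta$. From this
and~\eqref{intercept} we get, with $C=5\max|\beta'|$,
\begin{align*}
0\leq g\leq 5\eta,\qquad -C\eta\leq g'\leq 2,\qquad g-(x-x_0)g'\geq 0.
\end{align*}
On the support of $H$ we have $I_1+I_2=x+(q+1)y\leq\frac78$. Also,
\begin{align*}
\partial_1H+\partial_2H=(1-q)g'\kappa+g\kappa'\leq(q-1)C\eta.
\end{align*}
Hence (1) and (2) hold for small $\eta$. For $y\geq 0$ we have
\begin{align*}
\sigma=1+\kappa\,(g-xg')-y\kappa'g\ \geq\ 1-x_0\kappa g'\ \geq\
1-2x_0=\tau.
\end{align*}
Equality holds at $(I_1,I_2)=(x_0+\eta,0)$. Conversely, equality forces
$\kappa=1$ and $g'=2$. Then $\kappa'=0$, and so $\nabla H=(2,-2q)$.
\end{proof}

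\subsection{The domain}

Define $X$ by~\eqref{domain}, with $H$ as in Lemma~\ref{hamiltonian}.

\begin{lemma}\label{inclusions}
$X$ is a star-shaped toric domain, and
$B(1)\subset X\subset Z(1)\cap B(1+\varepsilon)$.
\end{lemma}

\begin{proof}
Let $G(I)=\sum I_j-1-H(I_1,I_2)$ and
\begin{align*}
\nu=\nabla G=(1-\partial_1H,\ 1-\partial_2H,\ 1,\dots,1).
\end{align*}
On $\{G=0\}$ we have $I\cdot\nu=\sigma>0$. Along a ray in the positive
orthant, $G$ starts negative, tends to $+\infty$, and has positive
derivative at each zero. So it has exactly one zero, which is
transverse, and $X$ is star-shaped. The inclusions follow from
Lemma~\ref{hamiltonian}(1). For the inclusion in $Z(1)$, note that a
point of $X$ has $I_1\leq 1$ if $H=0$ there, and $I_1\leq\frac78$
otherwise.
\end{proof}

\subsection{Reeb orbits}

Regard the gauge $F$ of $X$ as a function of $I$. It is homogeneous of
degree one, so $\nabla F=\nu/\sigma$ on $\partial X$. The Reeb flow is
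\begin{align*}
z_j\mapsto e^{2\pi it\nu_j/\sigma}z_j,
\end{align*}
and $\nu$ and $\sigma$ are constant along it.

\begin{lemma}\label{orbits}
Every closed Reeb orbit $\gamma$ on $\partial X$ has period $l\sigma$
for some integer $l\geq 1$, and
\begin{align}\label{bound}
\mu(\gamma)\geq 2l\,(n-\partial_1H-\partial_2H)-n+1.
\end{align}
\end{lemma}

\begin{proof}
Let $T$ be the period. Suppose that $(I_1,I_2)$ lies in the support of
$H$. Then $I_3+\dots+I_n\geq\frac18$, so $z_j\neq 0$ for some $j\geq 3$.
Since $\nu_j=1$, the number $l=T/\sigma$ is an integer. Outside the
support we have $\nu=(1,\dots,1)$, and the same conclusion holds.

The linearized flow at $z=\gamma(0)$ is $\Psi_\gamma(t)=R_t(1+tS)$,
where $R_t$ is the diagonal matrix with entries
$e^{2\pi it\nu_j/\sigma}$ and
\begin{align*}
(Sv)_j=2\pi i z_j\sum_{k}\partial_j\partial_kF\cdot dI_k(v).
\end{align*}
The matrices $1+tS$ are symplectic, and $S^2=0$ because
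$dI_k\circ S=0$. The map $S$ involves only the coordinates with
$z_j\neq 0$, on which $R_T$ is the identity. Hence $S$ commutes with
$R_T$, and the spectrum of $R_T(1+sTS)$ does not depend on $s\in[0,1]$.
By parts (4) and (1) of Fact~\ref{index},
\begin{align*}
\Delta(\Psi_\gamma)=2l\sum_j\nu_j=2l\,(n-\partial_1H-\partial_2H).
\end{align*}
Now apply Fact~\ref{index}(3) and~\eqref{shift}.
\end{proof}

By Lemma~\ref{hamiltonian}(2), the right side of~\eqref{bound} is
greater than $n$. Since $\mu(\gamma)$ is an integer, $X$ is dynamically
convex.

By Lemmas~\ref{hamiltonian}(3) and~\ref{orbits}, all periods are at
least $\tau$. At a point of $\partial X$ where $\sigma=\tau$, the
vector $\nu=(-1,1+2q,1,\dots,1)$ is integral, so the orbit through that
point closes at time $\tau$. Such points exist, because the minimum of
$\sigma$ is attained in the support of $H$. Thus $\Amin(X)=\tau$. Every
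orbit of period $\tau$ has $l=1$ and $\nabla H=(2,-2q)$,
so~\eqref{bound} gives $\mu(\gamma)\geq n+4q-3\geq K$. Together with
Lemma~\ref{inclusions}, this proves Theorem~\ref{short}.

\begin{remark}
The hypothesis $n\geq 3$ provides a coordinate on which $H$ does not
depend. This coordinate forces $l$ to be an integer, which is what makes
\eqref{bound} sufficient.
\end{remark}

\section{Calculation}\label{section:calculation}

We now prove Theorem~\ref{main}. The plan is to enlarge $X$ slightly so
that, near a Hopf circle closest to the origin, it coincides with a
smaller domain whose Floer complex is known.

\subsection{Comparison with a model}

The next statement does not use any symmetry.

\begin{proposition}\label{comparison}
Let $E\subset Y$ be star-shaped domains whose boundaries coincide near
a nondegenerate closed Reeb orbit $\gamma$ of index $n+1$. Let $L$ be a
number which is not a period for $E$ or for $Y$. Suppose that
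\begin{itemize}
\item[($1$)] $\gamma$ is the only closed orbit on $\partial E$ of
period less than $L$;
\item[($2$)] $c_{SH}(E)<L$;
\item[($3$)] all closed orbits on $\partial Y$ of period less than $L$
have index at least $n+1$.
\end{itemize}
Then $c_{SH}(Y)\leq L$.
\end{proposition}

\begin{proof}
Form $H_Y$ and $H_E$ with the same function $h$ of slope $L$. Since
$E\subset Y$, we have $H_Y\leq H_E$. The two Hamiltonians agree near
the circle $\Gamma$ swept out by the $1$-periodic orbits corresponding
to $\gamma$. Choose $\delta>0$ below the actions of the non-constant
orbits of both.

Add the same small function, supported near $\Gamma$, to $H_Y$ and
$H_E$, so that this circle of orbits splits into $\check\gamma$ and
$\hat\gamma$ as in Fact~\ref{capacity}(1). The remaining $1$-periodic
orbits stay away from $\Gamma$. Make them nondegenerate by subtracting
from $H_Y$, and adding to $H_E$, generic small non-negative functions
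with compact support disjoint from $\Gamma$. We obtain admissible
Hamiltonians $H_-\leq H_+$ which agree near $\Gamma$.

By (1), the complex $CF^{>\delta}(H_+)$ is spanned by $\check\gamma$ in
degree $n+1$ and $\hat\gamma$ in degree $n+2$. By (2) and
Fact~\ref{capacity}, the connecting map
$HF^{>\delta}_{n+1}(H_+)\to HF^{<\delta}_n(H_+)\simeq\mathbb F$ is
onto. Hence
\begin{align}\label{model}
\partial[\check\gamma]\neq 0\quad\mbox{in}\quad HF_n^{<\delta}(H_+).
\end{align}

By (3) and the lower semicontinuity of $\mu$, the complex
$CF^{>\delta}(H_-)$ vanishes in degrees at most $n$ once the
perturbations are small enough. So $\check\gamma$ is a cycle in this
complex.

We compute its image under the map $\Phi$ of Fact~\ref{continuation},
using an almost complex structure which is independent of $s$ near
$\Gamma$. For degree reasons $\Phi(\check\gamma)$ is a multiple of
$\check\gamma$ in $CF^{>\delta}(H_+)$. Since
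$\mathcal A_{H_-}(\check\gamma)=\mathcal A_{H_+}(\check\gamma)$,
inequality~\eqref{energy} shows that a cylinder from $\check\gamma$ to
$\check\gamma$ is independent of $s$. The stationary cylinder is indeed
a solution, because the homotopy is constant near $\Gamma$. It is
regular, because its linearized operator is $s$-independent with
nondegenerate asymptotic operator. Therefore
$\Phi[\check\gamma]=\pm[\check\gamma]$.

Since $\Phi$ commutes with $\partial$, it follows from~\eqref{model}
that $\partial[\check\gamma]\neq 0$ in $HF^{<\delta}_n(H_-)$. This
group is one-dimensional, so by~\eqref{les} it maps to zero in
$HF_n(H_-)$. Fact~\ref{capacity}(3) gives $c_{SH}(Y)\leq L$.
\end{proof}

\subsection{Reeb orbits of invariant domains}

The gauge of a Hopf-invariant star-shaped domain has the form $F=Nk$,
where $k$ is a smooth positive function on $\CP^{n-1}$. We denote this
domain by $X_k$. Note that $k\leq k'$ implies $X_{k'}\subset X_k$, and
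that the largest ball $B(a)$ in $X_k$ has $a=1/\max k$. The flow of $F$
preserves $N$ and $k$. It commutes with multiplication by non-zero
complex numbers, so it induces a flow $\theta^t_k$ on $\CP^{n-1}$.

Let $p=[1:0:\dots:0]$, and suppose that $k$ has a nondegenerate maximum
at $p$ with value $m$. The Hopf circle $\gamma$ over $p$ is then a
closed Reeb orbit of period $1/m$. Write $z=(z_1,z')$ and
$z_0=(\pi^{-1/2},0)$. We have
\begin{align*}
F-mN=-Q(z')+O(|z-z_0|^3),
\end{align*}
where $Q$ is a positive definite quadratic form on $\C^{n-1}$. In
suitable linear symplectic coordinates, $Q=\sum\omega_j\pi|w_j|^2$ with
$\omega_j>0$. We call the $\omega_j$ the {\em frequencies} of $k$.

\begin{lemma}\label{frequencies}
We have $\mu(\gamma)=n+1-2\sum_j\lfloor\omega_j/m\rfloor$, and $\gamma$
is nondegenerate if all $\omega_j<m$. If $L_0>0$ and $L_0\omega_j<1$
for all $j$, then $p$ has a neighborhood in which no point other than
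$p$ is fixed by $\theta_k^t$ for any $t\in(0,L_0]$.
\end{lemma}

\begin{proof}
The functions $N$ and $F-mN$ Poisson commute. Hence
\begin{align*}
\Psi_\gamma(t)=e^{2\pi imt}\,(\mathrm{id}_{\C}\oplus\varphi^t_{-Q}),
\qquad t\in[0,1/m].
\end{align*}
By Fact~\ref{index},
$\mu(\Psi_\gamma)=2n-1+\sum_j(2\lceil-\omega_j/m\rceil-1)$, and the
index formula follows from~\eqref{shift}. The return map has
eigenvalues $e^{\pm2\pi i\omega_j/m}$, which gives nondegeneracy.

The linearization of $\theta^t_k$ at $p$ is $\varphi^t_{-Q}$. It does
not have $1$ as an eigenvalue for $t\in[L_0/2,L_0]$. So there is a
neighborhood of $p$ in which $p$ is the only fixed point of
$\theta^t_k$ for all these $t$. Every $t\in(0,L_0]$ has an integer
multiple in $[L_0/2,L_0]$, and the last assertion follows.
\end{proof}

Next we slow down the flow $\theta_k^t$. Let $f$ be a smooth function,
positive on the image of $k$, with $0\leq f'\leq 1$. The identity
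\begin{align}\label{slow}
d\big(Nf(k)\big)=f'(k)\,dF+\big(f(k)-kf'(k)\big)\,dN
\end{align}
shows that $\theta^t_{f\circ k}(w)=\theta_k^{f'(k(w))t}(w)$.

\begin{lemma}\label{slowing}
Let $U$ be a neighborhood of $p$ as in Lemma~\ref{frequencies}.
Consider a closed Reeb orbit on $\partial X_{f\circ k}$ of period
$T\leq L_0$ which passes over a point $w\in U\setminus\{p\}$, or
over a point $w$ with $f'(k(w))=0$. Then $f'(k(w))=0$ and
$T\geq 1/f(k(w))$.
\end{lemma}

\begin{proof}
The point $w$ is fixed by $\theta_k^{f'(k(w))T}$, and
$0\leq f'(k(w))T\leq L_0$. If $w\in U\setminus\{p\}$, this forces
$f'(k(w))=0$. In either case~\eqref{slow} shows that the orbit is a
Hopf circle, traversed with speed $f(k(w))$.
\end{proof}

\subsection{The capacity}

Let $X=X_k$ be as in Theorem~\ref{main}. After a dilation and a unitary
change of coordinates we may assume that $r=1$ and $k(p)=\max k=1$.
Since $B(1)\subset X$, we have $c_{Gr}(X)\geq 1$. By~\eqref{order}, it
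remains to show that $c_{SH}(X)\leq 1$. Put $k_Z=|z_1|^2/|z|^2$, so
that $Z(a)=\{Nk_Z\leq a\}$. We proceed in four steps.

\smallskip
\noindent{\em Step 1: making the maximum nondegenerate.}
Let $k_1=k-\epsilon(1-k_Z)$ with $\epsilon>0$ small. Then
$X\subset X_{k_1}$, and $k_1$ attains its maximum $1$ only at $p$,
nondegenerately. We can choose $\epsilon$ and $L_1\in(1,2)$ so that all
closed orbits on $\partial X_{k_1}$ of period at most $L_1$ have index
at least $n+1$. Otherwise, let $\epsilon\to0$ and $L_1\to1$. The
Arzel\`a--Ascoli theorem and the lower semicontinuity of $\mu$ would
give an orbit on $\partial X$ of period at most $1$ and index at most
$n$.

In particular, the orbit over $p$ has index at least $n+1$. By
Lemma~\ref{frequencies}, the frequencies of $k_1$ satisfy $\omega_j<1$.
Fix $L_0\in(1,L_1)$ with $L_0\omega_j<1$ for all $j$. Let $b>0$ be so
small that $(1-b)L_0>1$ and that $U=\{k_1>1-b\}$ is a neighborhood as
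in Lemma~\ref{frequencies}. We will prove that $c_{SH}(X)<1/(1-b)$.
This suffices, because $b$ can be taken arbitrarily small.

\smallskip
\noindent{\em Step 2: flattening.}
Choose a smooth function $\psi$ with $0<\psi'\leq 1$ and $\psi(t)=t$
for $t\leq 1-b/2$. Put
\begin{align*}
k_2=\psi\circ k_1,\qquad m=\psi(1)\in(1-b/2,1],\qquad Y=X_{k_2}.
\end{align*}
Since $k_2\leq k_1$, we have $X\subset Y$. The Hessian of $k_2$ at $p$
is $\psi'(1)$ times that of $k_1$, while $m>\frac12$ and the Hessian of
$k_Z$ at $p$ is negative definite. Taking $\psi'(1)$ small, we
therefore arrange that
\begin{align}\label{flat}
k_2\geq mk_Z\quad\mbox{on a neighborhood $W$ of $p$.}
\end{align}

Let $\gamma$ be the simple orbit on $\partial Y$ over $p$. Its period
is $1/m<L_0$. The frequencies of $k_2$ satisfy
$\psi'(1)\omega_j<1/L_0<m$. By Lemma~\ref{frequencies}, $\gamma$ is
nondegenerate of index $n+1$. Its iterates have period at least
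$2>L_0$. By Lemma~\ref{slowing}, $\gamma$ is the only orbit over $U$ of
period at most $L_0$. Near the complement of $U$ we have $k_2=k_1$, so
the orbits there are orbits of $\partial X_{k_1}$ with the same periods
and indices. Hence every closed orbit on $\partial Y$ of period at most
$L_0$ has index at least $n+1$.

\smallskip
\noindent{\em Step 3: the model.}
Choose $c\in(1-b,m)$ so close to $m$ that $mk_Z\leq c$ outside $W$. Let
$\chi$ be a smooth convex function with $\chi(t)\geq\max(t,c)$, and
with equality outside a compact subinterval of $(1-b,m)$. Then
$0\leq\chi'\leq 1$, and $\chi=c$ wherever $\chi'=0$. Put
\begin{align*}
k_3=\chi\circ k_2,\qquad E=X_{k_3}.
\end{align*}
We have $k_3\geq k_2$, with equality near $p$. So $E\subset Y$, and the
two boundaries coincide near $\gamma$.

Next, $k_3\geq\max(k_2,c)\geq mk_Z$ everywhere, by~\eqref{flat} and the
choice of $c$. Thus $E\subset Z(1/m)$, and
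\begin{align*}
c_{SH}(E)\leq 1/m.
\end{align*}

Finally, apply Lemma~\ref{slowing} to $k_1$ and $f=\chi\circ\psi$. The
function $f'\circ k_1$ vanishes outside $U$, and $f=c$ wherever $f'=0$.
Since $1/c<L_0$, we conclude that $\gamma$ is the only closed orbit on
$\partial E$ of period less than $1/c$.

\smallskip
\noindent{\em Step 4: comparison.}
Choose $L\in(1/m,1/c)$ which is not a period for $Y$. By Steps 2 and 3,
the domains $E\subset Y$ satisfy all hypotheses of
Proposition~\ref{comparison}. Therefore
\begin{align*}
c_{SH}(X)\leq c_{SH}(Y)\leq L<\frac1{1-b}.
\end{align*}
Letting $b\to 0$ gives $c_{SH}(X)\leq 1$, so the four capacities equal
$r$. Since $B(r)\subset X$, we have $r^n\leq n!\operatorname{vol}(X)$,
with equality only for $X=B(r)$. Theorem~\ref{main} is proved.

\begin{remark}
The two theorems fit together as follows. On a Hopf-invariant
dynamically convex domain, the capacity is the period of a Hopf circle
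closest to the origin. For $n\geq 3$ there may be much shorter orbits,
but the index condition prevents them from interfering with the class
that defines $c_{SH}$. It remains open whether the cylindrical capacity
of such a domain also equals $r$ when $n\geq 3$. By Theorem~\ref{main},
this is equivalent to the agreement of all normalized capacities on it.
\end{remark}

\end{document}
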